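\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Coeff}{\mathrm{Coeff}}

\begin{document}

\title[Approximation of permanents via a Hadamard type inequality]
{On Roos' approximation of permanents and approximate de~Finetti
representation via a Hadamard type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Roos (Proc.\ Amer.\ Math.\ Soc.\ \textbf{143} (2015) 1785--1796)
proved explicit error bounds of every order for an expansion of the
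permanent of a complex rectangular matrix, and applied them to finite
exchangeable families. His proof estimates the terms of the expansion
one by one. We give a shorter, self-contained proof which treats them
all at once. The terms are the coefficients of a single polynomial, a
Hadamard type inequality bounds this polynomial on a circle, and
Parseval's identity does the rest. The resulting bounds are smaller
than the original ones, and their constant does not depend on the
order of the approximation.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\in\NN$ and $n\in\set{N}=\{1,\dots,N\}$, and let
$X_1,\dots,X_N$ be exchangeable random variables with values in a
measurable space $(S,\mathcal S)$. In contrast to the infinite case
covered by de~Finetti's theorem, the distribution $P^{Y_n}$ of
$Y_n=(X_1,\dots,X_n)$ need not be a mixture of powers of probability
measures. It is, however, close to the mixture
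\[
Q_1=\EE\,\mu^{\otimes n},\qquad\text{where }
\mu=\frac1N\sum_{j=1}^N\delta_{X_j}
\]
is the empirical measure. Diaconis and Freedman \cite{DF80} bounded
the total variation distance by $\frac{n(n-1)}{2N}$. For product test
functions more is true. For a finite signed measure $Q$ on
$(S^n,\mathcal S^{\otimes n})$, put
\[
\Delta(Q)=\sup\Big|\int f_1\otimes\dots\otimes f_n\,
\dd(P^{Y_n}-Q)\Big|,
\]
the supremum being over all measurable $f_k:S\to\CC$ with
$|f_k|\le1$. Bobkov \cite{bob05} proved that
$\Delta(Q_1)\le16\frac nN$. For $n\ge2$, Roos \cite{roo15} introduced
the corrected approximation
\[
Q_2=Q_1-\frac1{N(N-1)}\sum_{K\subseteq\set n:\,|K|=2}\,
\sum_{j=1}^N\EE\bigotimes_{k=1}^nR_{j,k,K},
\]
where $R_{j,k,K}$ equals $\delta_{X_j}-\mu$ for $k\in K$ and $\mu$
otherwise. His Theorem~1.1 states that, if $\theta=\frac nN<1$, then
\begin{equation}\label{eq:old}
\Delta(Q_1)\le\theta+\frac{2.12\,\theta^{3/2}}{(1-\theta)^{3/4}},
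\qquad
\Delta(Q_2)\le\sqrt3\,\theta^{3/2}
+\frac{2.27\,\theta^{2}}{(1-\theta)^{3/4}}.
\end{equation}

Both authors reduce the problem to permanents. The permanent
$\Per(Z)$ of $Z=(z_{j,k})\in\CC^{N\times n}$ is the sum of
$\prod_{k=1}^nz_{j_k,k}$ over all tuples $(j_1,\dots,j_n)$ of distinct
elements of $\set N$. If $(J_1,\dots,J_n)$ is uniformly distributed on
these tuples, then the normalized permanent is
\begin{equation}\label{eq:p}
p(Z):=\frac{(N-n)!}{N!}\Per(Z)=\EE\prod_{k=1}^nz_{J_k,k}.
\end{equation}
We write $\widetilde z_k=\frac1N\sum_{j=1}^Nz_{j,k}$ and
$a_{j,k}=z_{j,k}-\widetilde z_k$. For $m\in\{0,\dots,n\}$, let
\begin{equation}\label{eq:G}
G_m=\frac{(N-m)!}{(n-m)!\,N!}\,\Coeff\Big(x_1\cdots x_n;\,
\Big(\sum_{k=1}^n\widetilde z_kx_k\Big)^{n-m}
\prod_{j=1}^N\Big(1+\sum_{k=1}^na_{j,k}x_k\Big)\Big),
\end{equation}
where $\Coeff$ extracts the coefficient of the indicated monomial, and
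let $H_\ell=\sum_{m=0}^\ell G_m$. If all $|z_{j,k}|\le1$, we further
set, with $1/0=\infty$,
\[
\alpha=\frac1{nN}\sum_{j=1}^N\sum_{k=1}^n|a_{j,k}|^2,\qquad
\beta=\frac1n\sum_{k=1}^n|\widetilde z_k|^2,\qquad
\gamma=\frac{n\alpha}N\min\Big\{n,\frac1{1-\beta}\Big\}.
\]
The main result of \cite{roo15}, which lies behind \eqref{eq:old},
reads as follows.

\medskip\noindent
\textbf{Theorem A.} (Roos \cite[Theorem 2.8]{roo15})
\textit{Let $\ell\in\set n$ and $|z_{j,k}|\le1$ for all $j,k$. If
$\gamma<1$, then
\[
|p(Z)-H_\ell|\le(\ell+1)^{1/4}C_{\ell+1}
\frac{\gamma^{(\ell+1)/2}}{(1-\gamma)^{3/4}},
\quad\text{where }
C_m=\Big(\frac{\ee^mm!}{m^{m+1/2}}\Big)^{1/2}.
\]}

The proof in \cite{roo15} bounds each $G_m$ separately. It rests on
six lemmas, which involve Banach's theorem on symmetric multilinear
forms, a contour integral with an optimized radius, Maclaurin's
inequality, a Stirling type estimate and a bound for the resulting
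series. Later, Roos \cite{roo16} used permanental identities to obtain
refined bounds, but only for $\ell\le2$. Han and Niles-Weed
\cite{HN24,HN26} sharpened the underlying estimate for elementary
symmetric polynomials of centered vectors by means of a finer saddle
point analysis.

In the next section, we derive Theorem~A from the single inequality
\begin{equation}\label{eq:intro}
|p(Z)|^2\le\prod_{k=1}^n\Big(|\widetilde z_k|^2
+\frac{n-1}{N-1}\cdot\frac1N\sum_{j=1}^N|a_{j,k}|^2\Big),
\qquad(N\ge2),
\end{equation}
see Theorems \ref{th:had} and \ref{th:main}. Of the tools just listed,
only Banach's theorem is still needed. The other ingredient is
Schoenberg's inequality for the zeros of a derivative. Both have short
proofs, which we include.

For $n=N$, \eqref{eq:intro} is the Hadamard type inequality of Carlen,
Lieb and Loss \cite{CLL06}. The idea of reducing such inequalities to
identical columns by Banach's theorem is taken from \cite{roo15},
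where it is credited to a referee. Repeated differentiation combined
with Schoenberg's inequality is used for centered vectors in
\cite[Section~1.1]{HN26}, where the differentiation argument is
attributed to Tao \cite{tao23}. As observed in \cite{HN26}, that
argument loses a factor $\ee^{m/2}$ in degree $m$, so a termwise
application does not yield Theorem~A. What appears to be new here is
to keep the column means, to polarize in the norm occurring in
\eqref{eq:intro}, and to apply the result to the generating polynomial
of the $G_m$. Then the exponential loss does not arise.

The same argument gives the following improvement of \eqref{eq:old}.

\begin{theorem}\label{th:deF}
If $\theta=\frac nN<1$, then
\[
\Delta(Q_1)\le\theta+\frac{\theta^{3/2}}{(1-\theta)^{1/2}}
\qquad\text{and, for $n\ge2$,}\qquad
\Delta(Q_2)\le\theta^{3/2}+\frac{\theta^{2}}{(1-\theta)^{1/2}}.
\]
\end{theorem}

\section{Approximation of permanents}

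For a vector $z\in\CC^N$, let $\widetilde z=\frac1N\sum_{j=1}^Nz_j$
be its mean and $v(z)=\frac1N\sum_{j=1}^N|z_j-\widetilde z|^2$ its
variance. Let $e_n(z)$ be the $n$th elementary symmetric polynomial in
its entries and $s_n(z)=e_n(z)/\binom Nn$. Thus $s_n(z)$ is the
normalized permanent of the matrix with $n$ columns equal to $z$. For
vectors of another length, $N$ is replaced by that length.

We need two known lemmas. The inequality in the first was conjectured
by Schoenberg \cite{sch86} and established by Pereira \cite{per03} and
Malamud \cite{mal05}, whose matrix method we follow.

\begin{lemma}\label{la:sch}
Let $N\ge2$, $z\in\CC^N$ and $\varphi(y)=\prod_{j=1}^N(y-z_j)$, and
write $\varphi'(y)=N\prod_{j=1}^{N-1}(y-w_j)$. Then $s_n(w)=s_n(z)$
for $n\in\set{N-1}$, in particular $\widetilde w=\widetilde z$, and
\[
v(w)\le\frac{N-2}{N-1}\,v(z).
\]
\end{lemma}

\begin{proof}
Comparing coefficients gives $Ne_n(w)=(N-n)e_n(z)$, which is the first
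claim. For the second, translate so that
$\widetilde z=\widetilde w=0$. Let $D=\mathrm{diag}(z_1,\dots,z_N)$,
let $U$ be a unitary matrix whose last column $u$ has all entries
equal to $N^{-1/2}$, and let $B$ be $T=U^*DU$ without its last row and
column. By Cramer's rule, for $y\notin\{z_1,\dots,z_N\}$,
\[
\frac{\det(yI-B)}{\varphi(y)}=u^*(yI-D)^{-1}u
=\frac1N\sum_{j=1}^N\frac1{y-z_j}=\frac{\varphi'(y)}{N\varphi(y)}.
\]
So the $w_j$ are the eigenvalues of $B$. The squared moduli of the
entries of $T$ sum to $Nv(z)$. The last row and the last column each
contribute $\|D^*u\|^2=\|Du\|^2=v(z)$, and their common entry is
$\widetilde z=0$. Hence the corresponding sum for $B$ is $(N-2)v(z)$.
Unitary triangularization of $B$ preserves this sum and puts the $w_j$
on the diagonal, so that $(N-1)v(w)=\sum_j|w_j|^2\le(N-2)v(z)$.
\end{proof}

The second lemma is a version of Banach's theorem \cite{ban38}. The
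extremal argument used to prove it is of a well-known kind, cf.\
Bochnak and Siciak \cite{BS71}.

\begin{lemma}\label{la:ban}
Let $n\ge2$, let $E\ne\{0\}$ be a finite dimensional complex Hilbert
space, and let $g:E^n\to\CC$ be symmetric and $n$-linear with
$|g(x,\dots,x)|\le\|x\|^n$ for all $x\in E$. Then
$|g(x_1,\dots,x_n)|\le\prod_{k=1}^n\|x_k\|$ for all
$x_1,\dots,x_n\in E$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $|g|$ over tuples of unit vectors. By
compactness, we can choose a maximizing tuple for which
$\|x_1+\dots+x_n\|$ is largest. It suffices to show that its entries
coincide, since then $M\le1$.

Suppose that $x_1\ne x_2$, say. Put $h(x,y)=g(x,y,x_3,\dots,x_n)$ and
$u_\pm=\frac12(x_1\pm x_2)$. Then $\|u_+\|^2+\|u_-\|^2=1$,
$\|u_+\|<1$ and
\[
M=|h(u_+,u_+)-h(u_-,u_-)|\le|h(u_+,u_+)|+M\|u_-\|^2,
\]
so $|h(u_+,u_+)|\ge M\|u_+\|^2$. Let $x=u_+/\|u_+\|$ if $u_+\ne0$, and
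$x=x_1=-x_2$ otherwise. In either case $|h(x,x)|=M$, so replacing
$(x_1,x_2)$ by $(x,x)$ or by $(-x,-x)$ gives another maximizing tuple.
With $s=x_3+\dots+x_n$, the old sum $s+2\|u_+\|x$ lies strictly
between the new sums $s\pm2x$. As $\|\cdot\|^2$ is strictly convex,
one of the new sums has a larger norm, a contradiction.
\end{proof}

We can now prove \eqref{eq:intro}. No bound on the entries is required
here.

\begin{theorem}\label{th:had}
Let $Z\in\CC^{N\times n}$ have the columns $z^{(1)},\dots,z^{(n)}$,
and let $\rho=\frac{n-1}{N-1}$, with $\rho=0$ if $N=1$. Then
\[
|p(Z)|^2\le\prod_{k=1}^n\big(|\widetilde z_k|^2+\rho\,v(z^{(k)})\big).
\]
\end{theorem}

\begin{proof}
For $n=1$, we have $p(Z)=\widetilde z_1$. Let $n\ge2$. Then
$\|z\|^2=|\widetilde z|^2+\rho\,v(z)$ defines a Hilbert norm on
$\CC^N$, and $p$ is a symmetric $n$-linear function of the columns. By
Lemma~\ref{la:ban}, we only have to show that
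\begin{equation}\label{eq:diag}
|s_n(z)|^2\le\Big(|\widetilde z|^2+\frac{n-1}{N-1}\,v(z)\Big)^n,
\qquad(z\in\CC^N).
\end{equation}
We use induction on $N\ge n$. For $N=n$, this is the inequality
between the arithmetic and geometric means of
$|z_1|^2,\dots,|z_n|^2$. For $N>n$, the induction hypothesis for the
vector $w$ of Lemma~\ref{la:sch} gives
\[
|s_n(z)|^2=|s_n(w)|^2
\le\Big(|\widetilde w|^2+\frac{n-1}{N-2}\,v(w)\Big)^n
\le\Big(|\widetilde z|^2+\frac{n-1}{N-1}\,v(z)\Big)^n.\qedhere
\]
\end{proof}

\begin{remark}
The factor $\rho$ cannot be lowered. Indeed, let $n\ge2$ and
$z_j=1+\ii\varepsilon b_j$, where $b\in\RR^N$ is nonzero with mean
zero. Then $\widetilde z=1$, $v(z)=\varepsilon^2v(b)$ and
$|s_n(z)|^2=1+n\rho\,\varepsilon^2v(b)+O(\varepsilon^3)$ as
$\varepsilon\to0$.
\end{remark}

From now on, we assume that $|z_{j,k}|\le1$ for all $j,k$. Then
\begin{equation}\label{eq:ab}
\alpha+\beta=\frac1{nN}\sum_{j=1}^N\sum_{k=1}^n|z_{j,k}|^2\le1,
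\qquad\text{and hence}\qquad\gamma\le\frac nN.
\end{equation}
Our main result is the following stronger form of Theorem~A.

\begin{theorem}\label{th:main}
If $\ell\in\set n$ and $\gamma<1$, then
\[
|p(Z)-H_\ell|\le\sqrt{\ee}\,
\frac{\gamma^{(\ell+1)/2}}{(1-\gamma)^{1/2}}.
\]
\end{theorem}

\begin{proof}
For $t\in\CC$, let $F(t)$ be the normalized permanent of the matrix
with entries $\widetilde z_k+ta_{j,k}$, so that $F(1)=p(Z)$. For
$K\subseteq\set n$, let $A_K=(a_{j,k})_{j\in\set N,\,k\in K}$, with
$\Per(A_\emptyset)=1$. Multiplying out the product in \eqref{eq:p}, we
see that the coefficient of $t^m$ in $F(t)$ is
\begin{equation}\label{eq:coef}
\frac{(N-m)!}{N!}\sum_{K\subseteq\set n:\,|K|=m}\Per(A_K)
\prod_{k\notin K}\widetilde z_k.
\end{equation}
This is $G_m$. Indeed, in \eqref{eq:G} and for $|K|=m$, the monomial
$\prod_{k\notin K}x_k$ has the coefficient
$(n-m)!\prod_{k\notin K}\widetilde z_k$ in the $(n-m)$th power, and
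$\prod_{k\in K}x_k$ has the coefficient $\Per(A_K)$ in the product
over $j$. Thus $F(t)=\sum_{m=0}^nG_mt^m$.

The $k$th column of the matrix defining $F(t)$ has mean
$\widetilde z_k$ and variance $|t|^2v(z^{(k)})$. Theorem~\ref{th:had},
the inequality between arithmetic and geometric means and
$\rho\le\frac nN$ yield
$|F(t)|^2\le(\beta+\frac{n\alpha}N|t|^2)^n$. By Parseval's identity on
the circle $|t|=q^{-1/2}$, where $q>0$,
\begin{equation}\label{eq:pars}
\sum_{m=0}^n\frac{|G_m|^2}{q^m}\le\max_{|t|=q^{-1/2}}|F(t)|^2
\le\Big(\beta+\frac{n\alpha}{Nq}\Big)^n.
\end{equation}
If $\gamma=0$, then all $a_{j,k}$ vanish and $p(Z)=H_\ell$. Otherwise
we take $q=\gamma$ and note that
\begin{equation}\label{eq:e}
\Big(\beta+\frac{n\alpha}{N\gamma}\Big)^n
=\Big(\beta+\max\Big\{\frac1n,1-\beta\Big\}\Big)^n
\le\Big(1+\frac1n\Big)^n\le\ee.
\end{equation}
Cauchy's inequality now gives
\[
|p(Z)-H_\ell|^2=\Big|\sum_{m=\ell+1}^nG_m\Big|^2
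\le\Big(\sum_{m=0}^n\frac{|G_m|^2}{\gamma^m}\Big)
\sum_{m=\ell+1}^\infty\gamma^m
\le\ee\,\frac{\gamma^{\ell+1}}{1-\gamma}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~A follows at once. We have
$(1-\gamma)^{-1/2}\le(1-\gamma)^{-3/4}$, and the square of the
constant in Theorem~A is $\ee^mm!/m^m$ with $m=\ell+1$. This sequence
equals $\ee$ for $m=1$ and increases, the ratio of consecutive terms
being $\ee/(1+\frac1m)^m>1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:deF}]
Fix $f=f_1\otimes\dots\otimes f_n$ with $|f_k|\le1$ and consider the
random matrix $Z=(f_k(X_j))$. Exchangeability gives
$\int f\,\dd P^{Y_n}=\EE\,p(Z)$. Since each column of $(a_{j,k})$ sums
to zero, $\Per(A_K)$ vanishes for $|K|=1$ and equals
$-\sum_{j=1}^N\prod_{k\in K}a_{j,k}$ for $|K|=2$. Therefore
\eqref{eq:coef} shows that $G_1=0$ and
$\int f\,\dd Q_\ell=\EE H_\ell$ for $\ell\in\{1,2\}$, $\ell\le n$.

Put $G_m=0$ for $m>n$. By \eqref{eq:pars} with $q=\theta$ and
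\eqref{eq:ab}, we have $\sum_m|G_m|^2\theta^{-m}\le1$. Using Cauchy's
inequality as before,
\[
|p(Z)-H_\ell|\le|G_{\ell+1}|+\sum_{m\ge\ell+2}|G_m|
\le\theta^{(\ell+1)/2}+\frac{\theta^{(\ell+2)/2}}{(1-\theta)^{1/2}}.
\]
Taking expectations completes the proof.
\end{proof}

Finally, the polynomial $F$ also yields a bound without a singularity
at $\gamma=1$.

\begin{theorem}\label{th:nosing}
For every $\ell\in\set n$ and without any condition on $\gamma$,
\[
|p(Z)-H_\ell|\le\sqrt{\ee}\,(1+\sqrt\ell\,)\,\gamma^{(\ell+1)/2}.
\]
\end{theorem}

\begin{proof}
We may assume that $\gamma>0$. By \eqref{eq:ab}, the circle
$|t|=\gamma^{-1/2}$ has radius at least one. On this circle,
\eqref{eq:pars} and \eqref{eq:e} give $|F(t)|\le\sqrt\ee$. Together
with Cauchy's inequality and $G_1=0$, they also give
$|\sum_{m=0}^\ell G_mt^m|\le\sqrt{\ee\ell}$. Now apply the maximum
principle to the polynomial
$t^{-\ell-1}(F(t)-\sum_{m=0}^\ell G_mt^m)$, whose value at $t=1$ is
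$p(Z)-H_\ell$.
\end{proof}

For $\ell=1,2,3$, the constant in Theorem~\ref{th:nosing} is at most
$3.30$, $3.99$ and $4.51$, compared with $3.57$, $5.53$ and $7.08$ in
\cite[Theorem~2.13]{roo15}. For $\ell=1$, the smaller constant $2$ is
known from \cite{roo16}.

\end{document}
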